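\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\title[Divisorial stability and total spaces]{On divisorial stability of
$\mathbb{Q}$-Fano varieties and the total spaces of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sB}{\mathcal{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
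\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujita's theorem that divisorial stability of a $\Q$-Fano
variety is determined by the volume function. The total space of the line bundle
attached to the divisor has a projective compactification whose boundary has
codimension at least two. The theorem is the two-term Riemann-Roch formula on this
compactification. The proof treats all nonzero effective Weil divisors at once, and
it needs neither ample models nor any information on the central fiber of the
degeneration. We also recover the applications to toric varieties, Okounkov bodies
and Fano threefolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

Let $X$ be a \emph{$\Q$-Fano variety} of dimension $n$: a log terminal projective
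variety with $-K_X$ ample. In \cite{F1}, Fujita attached to each nonzero effective
Weil divisor $D$ on $X$ and each sufficiently divisible $r$ a degeneration of
$(X,-rK_X)$, the \emph{basic semi test configuration} via $D$. \emph{Divisorial
stability} asks that these degenerations have positive Donaldson-Futaki invariants
(see Definition \ref{divst_dfn}). His main theorem expresses these invariants
through the following number.

\begin{definition}[{\cite[Definition 1.1]{F1}}]\label{eta_dfn}
We put $V:=((-K_X)^{\cdot n})$ and
\[
\eta(D):=V-\int_0^\infty\vol_X(-K_X-xD)\,dx.
\]
\end{definition}

\begin{thm}[{\cite[Proposition 3.6 and Theorem 5.2]{F1}; see Section
\ref{interpret_section}}]\label{main_thm}
Let $D$ be a nonzero effective Weil divisor on $X$, and let $r$ have the generating
property of Definition \ref{gen_dfn}. The basic semi test configuration
$(\sB,\sL)/\A^1$ of $(X,-rK_X)$ via $D$ satisfies
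\[
\DF(\sB,\sL)=\frac{r^{2n}V}{2\cdot(n!)^2}\,\eta(D).
\]
Hence $(X,-K_X)$ is divisorially stable $($resp.\ semistable$)$ along $D$ if and
only if $\eta(D)>0$ $($resp.\ $\geq 0)$. In particular, this inequality holds for
every $D$ when $(X,-K_X)$ is K-stable $($resp.\ K-semistable$)$.
\end{thm}

The aim of this paper is to simplify the proof. The difficulty is to find the
\emph{second} coefficient of the polynomial
\begin{equation}\label{sum_eq}
k\mapsto\sum_{j\geq 0}h^0(X,-krK_X-jD)\qquad(k\gg0),
\end{equation}
where $D$ need not be $\Q$-Cartier and $-krK_X-jD$ need not be nef. The idea is as
follows. Let $\pi\colon W\to X$ be the total space of $\sO(D)$ over the smooth
locus of $X$, with zero section $Z$. Then $K_W+Z\sim\pi^*K_X$, and the sum
\eqref{sum_eq} is the dimension of $H^0(W,-kr(K_W+Z))$. The $\Proj$ of the ring of
these sections contains $W$ with complement of codimension at least two. So
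\eqref{sum_eq} is the Hilbert polynomial of one normal projective variety with a
known canonical class. For example, if $D$ is a hyperplane in $\pr^n$, then $W$ is
$\pr^{n+1}$ minus a point and the $\Proj$ is $\pr^{n+1}$.

We compare this with the earlier proofs. The one in \cite{F1} cuts the sum
\eqref{sum_eq} into pieces according to the ample models of $-K_X-xD$. It evaluates
each piece by a summed Riemann-Roch formula for Weil divisors, proved with Takao
Fujita's vanishing theorem and a cyclic cover.

The shortest earlier route that we know belongs to the valuative criterion of
Fujita and Li \cite{F2,Li}; see \cite[Section 3]{F3}, and also \cite{DL,Xu}. There
one forms the Rees degeneration of a \emph{prime} divisor, proves that its central
fiber is integral, and deduces that it is normal. One then compactifies it over
$\pr^1$ and applies the intersection formula of Wang and Odaka \cite{Wang,Od}.
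Finally one compares the polarization with the relative anticanonical divisor, by
computing the discrepancy of the central fiber over $X\times\A^1$
\cite[Proposition 4.11]{BHJ}. That route also applies to exceptional divisors over
$X$, which we do not consider. For non-prime $D$ it gives the inequalities by
monotonicity, but not directly the formula, since the central fiber need not be
integral. The two-term Riemann-Roch formula, which also underlies the intersection
formula, is all that we keep from it. The remaining steps are replaced by
Proposition \ref{total_prop}, whose proof is the same for every $D$.

The device in that proposition, finding a bundle over the smooth locus as a large
open subset of the spectrum of a section ring, is known in commutative algebra.
Hashimoto and Kurano \cite{HK} use it to compute canonical modules of multi-section
rings. We do not use their theorem. Our contribution is the observation that this
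device, applied to $(W,Z)$, proves Theorem \ref{main_thm}.

For completeness, we also derive the three consequences stated in the introduction
of \cite{F1}.

\begin{thm}[{\cite[Theorem 1.2]{F1}; see Section \ref{toric_section}}]\label{toric_thm}
A toric $\Q$-Fano variety is divisorially semistable if and only if its
anticanonical polytope has barycenter $0$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{F1}; see Section \ref{Okounkov_section}}]\label{Ok_thm}
Let $b_1$ be the first coordinate of the barycenter of the Okounkov body of $-K_X$
for an admissible flag $X\supset Z_1\supset\dots\supset Z_n$. Then
$\eta(Z_1)=(1-b_1)V$. Thus K-stability $($resp.\ K-semistability$)$ of $(X,-K_X)$
implies $b_1<1$ $($resp.\ $b_1\leq 1)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{F1}; see Section \ref{three_section}}]\label{three_thm}
No smooth Fano threefold in the Mori-Mukai families 2-23, 2-28, 2-30, 2-31, 3-14,
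3-16, 3-18, 3-21, 3-22, 3-23, 3-24, 4-5 and 4-8 is K-semistable. By \cite{Don},
none of them has a K\"ahler-Einstein metric.
\end{thm}

\begin{remark}
As in \cite{F1}, finite generation \cite{BCHM} is needed to know that an integer
$r$ with the generating property exists, that is, that $(\sB,\sL)$ can be defined.
This is our only use of the minimal model program. Once $r$ is given, the formula
uses only that $X$ is normal and $-K_X$ is ample. No result of \cite{F1} is
assumed. We do not repeat the case-by-case application of the formula to the
remaining threefolds in \cite[Section 10]{F1}.
\end{remark}

Section \ref{prelim_section} collects definitions and standard facts. In Section
\ref{div_section} we construct $(\sB,\sL)$ and count its weights. Section
\ref{total_section} contains the key proposition, and Section
\ref{interpret_section} completes the proof of Theorem \ref{main_thm}. The last
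three sections contain the applications.

The ground field is $\C$, and varieties are reduced and irreducible. We write
$H^0(X,G)$ for $H^0(X,\sO_X(G))$ when $G$ is a Weil divisor. Except in Section
\ref{three_section}, $X$ is any $\Q$-Fano variety of dimension $n$, and $D$ always
denotes a nonzero effective Weil divisor on $X$.

\section{Preliminaries}\label{prelim_section}

\subsection{K-stability}

We follow the conventions of \cite{Od,F1}.

\begin{definition}\label{K_dfn}
Suppose that $L:=-rK_X$ is Cartier. A \emph{flag ideal} is an ideal
\[
\sI=I_M+I_{M-1}t+\dots+I_1t^{M-1}+(t^M)\subset\sO_{X\times\A^1_t}
\]
with coherent ideals $I_M\subset\dots\subset I_1\subset\sO_X$. Let
$\Pi\colon\sB\to X\times\A^1$ be its blowup, and put
$\sL:=\Pi^*p_1^*\sO_X(L)\otimes(\sI\cdot\sO_\sB)$. We call $(\sB,\sL)/\A^1$ a
\emph{semi test configuration} if $\sI$ is not a power of $(t)$ and $\sL$ is
semiample over $\A^1$.

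Let $w(k)$ be the total $\G_m$-weight of
$H^0(\sB,\sL^{\otimes k})/tH^0(\sB,\sL^{\otimes k})$, where $t$ has weight $-1$.
Writing $w(k)=w_{n+1}k^{n+1}+w_nk^n+O(k^{n-1})$, we set
\[
\DF(\sB,\sL):=\frac{r^nV}{n!}\Bigl(\frac{n}{2r}w_{n+1}-w_n\Bigr).
\]
The pair $(X,-K_X)$ is \emph{K-stable} (resp.\ \emph{K-semistable}) if this number
is positive (resp.\ nonnegative) for all $r$ and all semi test configurations.
\end{definition}

\subsection{On the volume functions}

Let $\sigma\colon\tilde X\to X$ be a projective resolution and $\tilde D$ the
strict transform of $D$. For $x\geq0$ we put
\[
v(x):=\vol_X(-K_X-xD):=\vol_{\tilde X}(-\sigma^*K_X-x\tilde D).
\]
If $-kK_X$ is Cartier and $j\geq 0$, then $-kK_X-jD$ and $-k\sigma^*K_X-j\tilde D$
have the same sections. By \cite[Corollary 2.2.45 and Example 11.4.7]{L}, the
function $v$ is continuous, and for rational $x$
\begin{equation}\label{vol_eq}
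v(x)=\lim_{k\to\infty}\frac{h^0(X,-kK_X-kxD)}{k^n/n!},
\end{equation}
where $k$ runs through the multiples of a suitable integer. Thus $v$ is the volume
function of \cite{F1}. We write $\tau(D):=\sup\{x\,|\,v(x)>0\}$.

\subsection{On the asymptotic Riemann-Roch theorem}

The next lemma is classical (cf.\ \cite[Lemma 3.5]{Od}).

\begin{lemma}\label{RR_lem}
Let $H$ be a very ample divisor on a normal projective variety $Y$ of dimension
$d\geq1$. Then
\[
h^0(Y,kH)=\frac{(H^{\cdot d})}{d!}k^d
-\frac{(H^{\cdot d-1}\cdot K_Y)}{2\cdot(d-1)!}k^{d-1}+O(k^{d-2}).
\]
\end{lemma}

\begin{proof}
Write the Hilbert polynomial as $P(k)=ak^d/d!+bk^{d-1}/(d-1)!+\cdots$. A general
hyperplane section has Hilbert polynomial $P(k)-P(k-1)$, so it changes $(a,b)$ into
$(a,b-a/2)$. Since $Y$ is normal, $d-1$ general hyperplanes cut out a smooth curve
$C$ in the smooth locus of $Y$. Riemann-Roch and adjunction on $C$ give
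\[
ak+b-\frac{d-1}{2}a=(H^{\cdot d})k
-\frac12\bigl(H^{\cdot d-1}\cdot(K_Y+(d-1)H)\bigr).
\]
Hence $a=(H^{\cdot d})$ and $b=-(H^{\cdot d-1}\cdot K_Y)/2$.
\end{proof}

\section{Divisorial stability}\label{div_section}

The construction and the weight count in this section are those of
\cite[Section 3]{F1}; we include the short proofs. For $r\in\Z_{>0}$ with
$L:=-rK_X$ Cartier and a variable $u$, we set
\[
R_{k,j}:=H^0(X,kL-jD),\qquad S_k:=\bigoplus_{j\geq0}R_{k,j}u^j,\qquad
S:=\bigoplus_{k\geq0}S_k.
\]
Each $S_k$ is finite dimensional, and $S_0=\C$.

\begin{definition}\label{gen_dfn}
The integer $r$ has the \emph{generating property} if $-rK_X$ is Cartier and $S_1$
generates the $\C$-algebra $S$.
\end{definition}

By \cite[Corollaries 1.3.2 and 1.4.3]{BCHM}, $X$ has a small $\Q$-factorial
modification which is a Mori dream space. Hence
$\bigoplus_{k,j\geq0}H^0(X,-kK_X-jD)$ is finitely generated, and every sufficiently
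divisible $r$ has the generating property. From now on we fix any $r$ with this
property. Then $R_{1,0}$ generates $\bigoplus_kR_{k,0}$, so $L$ is very ample.

Let $M$ be the largest $j$ with $R_{1,j}\neq0$. By the generating property,
$R_{k,j}\neq0$ exactly when $j\leq kM$. Thus $M=r\tau(D)>0$. Let
$I_j\subset\sO_X(-jD)$ be the base ideal of the linear system
$R_{1,j}\subset H^0(X,L)$. Let $(\sB,\sL)$ be defined by the flag ideal
$\sI:=\sum_{j=0}^MI_jt^{M-j}\sO_{X\times\A^1}$.

\begin{lemma}\label{weight_lem}
$(\sB,\sL)/\A^1$ is a semi test configuration, and for $k\gg0$
\[
w(k)=\dim S_k-(kM+1)\,h^0(X,kL).
\]
\end{lemma}

\begin{proof}
Put $N_k:=\bigoplus_{j\leq kM}R_{k,j}t^{kM-j}$, with the convention
$R_{k,j}:=R_{k,0}$ for $j<0$. By definition, $N_1$ generates the sheaf
$p_1^*\sO_X(L)\otimes\sI$, so $\sL$ is globally generated. Since $I_M$ is neither
$0$ nor $\sO_X$, the ideal $\sI$ is not a power of $(t)$.

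The generating property gives $N_k=N_1^k$, so $N_k$ generates
$p_1^*\sO_X(kL)\otimes\sI^k$. In any section of this sheaf, the coefficient of
$t^{kM-j}$ therefore vanishes along $jD$ for $j\geq0$. Hence $N_k$ is the whole
space of global sections. For $k\gg0$ we have $\Pi_*(\sI^k\cdot\sO_\sB)=\sI^k$
\cite[Lemma 5.4.24]{L}, so $H^0(\sB,\sL^{\otimes k})=N_k$. Reading off the weights
of $N_k/tN_k$, we obtain
\[
w(k)=\sum_{j=0}^{kM}(j-kM)\dim(R_{k,j}/R_{k,j+1})
=\sum_{j\geq1}\dim R_{k,j}-kM\dim R_{k,0}.\qedhere
\]
\end{proof}

\begin{definition}[{\cite[Definition 3.5]{F1}}]\label{divst_dfn}
We call $(\sB,\sL)/\A^1$ the \emph{basic semi test configuration} of $(X,-rK_X)$
via $D$. The pair $(X,-K_X)$ is \emph{divisorially stable} (resp.\
\emph{semistable}) \emph{along} $D$ if $\DF(\sB,\sL)>0$ (resp.\ $\geq0$) for all
$r$ with the generating property. We omit ``along $D$'' when this holds for all $D$.
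\end{definition}

\section{On the total space of $\sO(D)$}\label{total_section}

Let $Y:=\Proj S$. This is a projective variety, and $H:=\sO_Y(1)$ is very ample.

\begin{proposition}\label{total_prop}
The variety $Y$ is normal of dimension $n+1$. It contains a prime divisor $\bar Z$
such that
\[
(\bar Z,H|_{\bar Z})\simeq(X,L)\qquad\text{and}\qquad -r(K_Y+\bar Z)\sim H.
\]
\end{proposition}

\begin{proof}
Let $X^\circ$ be the smooth locus of $X$, and let
\[
\pi\colon W:=\Spec_{X^\circ}\bigoplus_{j\geq0}\sO_{X^\circ}(-jD)u^j\to X^\circ
\]
be the total space of $\sO_{X^\circ}(D)$, with zero section $Z$. Over an open set
where $D$ has the equation $g=0$, the function $z:=gu$ is a fiber coordinate. For a
rational $n$-form $\omega$ on $X$ we have $\omega\wedge du/u=\omega\wedge dz/z$.
Taking the divisor of this form gives
\begin{equation}\label{can_eq}
K_W+Z\sim\pi^*K_X.
\end{equation}

Since $X$ is normal, $H^0(W,k\pi^*L)=S_k$. As $\pi^*L$ is globally generated, we
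get a morphism $\phi\colon W\to Y$ with $\phi^*H=\pi^*L$. For a nonzero homogeneous
$s\in S$ of positive degree, the affine open set $Y_s:=(s\neq0)$ has preimage
$W_s:=(s\neq 0)$, and by \cite[Lemma II.5.14]{Har}
\begin{equation}\label{local_eq}
H^0(W_s,\sO_W)=S_{(s)}=H^0(Y_s,\sO_Y).
\end{equation}
This equality has three consequences.

First, $Y$ is normal, because the left-hand side is integrally closed.

Second, $\phi$ is an open immersion. Indeed, since $L$ is ample, $X^\circ$ is
covered by affine open sets $X_s$ with $s\in R_{k,0}$, $k>0$. For such $s$ the set
$W_s=\pi^{-1}(X_s)$ is affine, so $W_s\to Y_s$ is an isomorphism by
\eqref{local_eq}.

Third, $Y\setminus W$ contains no prime divisor $E$. Otherwise, choose $Y_s$
meeting $E$. On the normal affine variety $Y_s$, the sheaf $\sO_Y(E)$ has a section
which is not in $\sO_Y$. This function is regular on $W_s$ but not on $Y_s$,
contrary to \eqref{local_eq}.

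Now let $\bar Z$ be the closure of $Z$ in $Y$. By \eqref{can_eq} we have
$-r(K_Y+\bar Z)\sim H$ on $W$, and hence on $Y$. Restriction of sections to $Z$ is
the projection $S_k\to R_{k,0}$. So $\bar Z$ has homogeneous coordinate ring
$\bigoplus_kH^0(X,kL)$.
\end{proof}

\section{Interpretation of $\eta(D)$}\label{interpret_section}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Put $a:=(H^{\cdot n+1})/(n+1)!$ and $c:=r^nV/n!$. Proposition \ref{total_prop}
gives $-(H^{\cdot n}\cdot K_Y)=(H^{\cdot n+1})/r+r^nV$. Since
$\dim S_k=h^0(Y,kH)$ for $k\gg0$, Lemma \ref{RR_lem} for $(Y,H)$ and for $(X,L)$
yields
\begin{align*}
\dim S_k&=ak^{n+1}+\Bigl(\frac{n+1}{2r}a+\frac c2\Bigr)k^n+O(k^{n-1}),\\
h^0(X,kL)&=ck^n+\frac{n}{2r}ck^{n-1}+O(k^{n-2}).
\end{align*}
By Lemma \ref{weight_lem}, we have $w_{n+1}=a-Mc$ and
$w_n=\frac{n+1}{2r}a-\frac c2-\frac{n}{2r}Mc$. Therefore
\begin{equation}\label{DF_eq}
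\DF(\sB,\sL)=\frac c2\Bigl(c-\frac ar\Bigr)
=\frac{r^{2n}V}{2\cdot(n!)^2}\Bigl(V-\frac{n!\,a}{r^{n+1}}\Bigr).
\end{equation}

It remains to identify the leading coefficient $a$. The functions
\[
v_k(x):=\frac{n!}{(kr)^n}\dim R_{k,\lfloor krx\rfloor}\qquad(x\geq0)
\]
are nonincreasing and uniformly bounded, and they vanish for $x\geq(M+1)/r$. Let
$k$ run through the factorials. By \eqref{vol_eq}, $v_k(x)$ tends to $v(x)$ for
every rational $x$. By monotonicity and the continuity of $v$, it does so for every
$x$. Dominated convergence gives
\begin{equation}\label{int_eq}
\int_0^\infty v(x)\,dx=\lim_k\int_0^\infty v_k(x)\,dx
=\lim_k\frac{n!\dim S_k}{(kr)^{n+1}}=\frac{n!\,a}{r^{n+1}}.
\end{equation}
Together with \eqref{DF_eq}, this proves the formula. The other assertions follow
from Definitions \ref{K_dfn} and \ref{divst_dfn}.
\end{proof}

\begin{remark}
The function $v$ is $C^1$ on $[0,\tau(D))$ by \cite[Theorem A]{BFJ}, and
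$v(\tau(D))=0$. Integration by parts gives
\[
\eta(D)=V+\int_0^{\tau(D)}xv'(x)\,dx=\int_0^{\tau(D)}(x-1)v'(x)\,dx.
\]
These are the other expressions for $\eta(D)$ in \cite[Theorems 5.1 and 5.2]{F1}.
There $-v'/n$ is written as a restricted volume, or as an intersection number on
the ample model of $-K_X-xD$.
\end{remark}

\section{Toric case}\label{toric_section}

\begin{proof}[Proof of Theorem \ref{toric_thm}]
Let $v_\lambda\in\Z^n$ be the primitive generators of the rays of the fan of $X$,
and let $D_\lambda$ be the corresponding invariant divisors. Let $b$ be the
barycenter of
\[
P:=\{x\in\R^n\,|\,\langle x,v_\lambda\rangle\geq-1\text{ for all }\lambda\}.
\]
The space $H^0(X,kL)$ has a basis of characters $\chi^m$ with $m\in krP\cap\Z^n$,
and $\chi^m$ vanishes to order $\langle m,v_\lambda\rangle+kr$ along $D_\lambda$
\cite[Section 4.3]{CLS}. For $D=D_\lambda$, we thus have
$\dim S_k=\sum_m(\langle m,v_\lambda\rangle+kr+1)$. Since $V=n!\vol(P)$, equation
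\eqref{int_eq} gives
\[
\eta(D_\lambda)=V-n!\int_P(\langle x,v_\lambda\rangle+1)\,dx
=-\langle b,v_\lambda\rangle V.
\]
The $v_\lambda$ span $\R^n$ positively. So if $b\neq0$, some $\eta(D_\lambda)$ is
negative.

Suppose that $b=0$, and take any $D$. The torus acts on the nonzero space
$H^0(X,D')$, where $D'\sim D$ is an invariant divisor. An eigenvector gives an
effective invariant divisor $D''\sim D$. It is nonzero, so $D''\geq D_\lambda$ for
some $\lambda$. By monotonicity of the volume,
$\eta(D)=\eta(D'')\geq\eta(D_\lambda)=0$.
\end{proof}

The reduction to invariant divisors is standard (cf.\ \cite[Section 7]{BJ}). It
replaces the appeal to K\"ahler-Einstein metrics in \cite{F1}.

\section{On the barycenters of Okounkov bodies}\label{Okounkov_section}

The following count is in the spirit of \cite{WN}.

\begin{proof}[Proof of Theorem \ref{Ok_thm}]
Take $D=Z_1$. Let $\Delta$ be the Okounkov body of $-K_X$, and let
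$\Gamma_k\subset kr\Delta\cap\Z^n$ be the set of valuation vectors of the nonzero
sections of $kL$. We use two facts from \cite[Section 1 and Theorem A]{LM}: a space
of sections has as many valuation vectors as its dimension, and
$\vol(\Delta)=V/n!$.

The first entry of the valuation vector is the order of vanishing along $Z_1$.
Hence $\dim S_k=\sum_{\gamma\in\Gamma_k}(\gamma_1+1)$. Moreover, both $\Gamma_k$
and $kr\Delta\cap\Z^n$ have $(kr)^nV/n!+o(k^n)$ elements. Summing over the larger
set therefore changes the sum by $o(k^{n+1})$. By \eqref{int_eq},
\[
\eta(Z_1)=V-n!\int_\Delta x_1\,dx=(1-b_1)V.\qedhere
\]
\end{proof}

\section{Three-dimensional case}\label{three_section}

The destabilizing divisors below are essentially those found in \cite{F1}. One
estimate covers all thirteen families.

\begin{lemma}\label{three_lem}
Let $T$ be a smooth Fano threefold, and let $F\subset T$ be a prime divisor with
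$-K_T-2F$ nef. Put $N:=F|_F$. Let $C$ be a smooth curve, possibly empty, which is a
Cartier divisor on $F$. Assume that the blowup $\mu\colon X\to T$ along $C$ is
Fano. Then the strict transform $D$ of $F$ satisfies
\[
\eta(D)\leq\frac14\bigl((8K_F+3C)\cdot(C-2N)\bigr)-\bigl((-K_T-2F)^{\cdot3}\bigr).
\]
\end{lemma}

\begin{proof}
The surface $F$ is smooth along $C$. If $E$ is the exceptional divisor, then
$D\simeq F$, $D|_D=N-C$ and
\[
-K_X-xD=\mu^*(-K_T-xF)+(x-1)E.
\]
This divisor is nef for $x=0$ and $x=1$, so $v(x)=((-K_X-xD)^{\cdot3})$ on $[0,1]$.
On $[1,2]$ the last term is effective and exceptional, so
$v(x)=((-K_T-xF)^{\cdot3})$. By adjunction, for $0<y<1$,
\[
v'(1-y)=-3(K_F+y(C-N))^{\cdot2},\qquad v'(1+y)=-3(K_F+yN)^{\cdot2}.
\]
The assertion follows from
\begin{align*}
\eta(D)\leq v(0)-\int_0^2v(x)\,dx&=\int_0^2(x-1)v'(x)\,dx-v(2)\\
&=3\int_0^1y^2\bigl((2K_F+yC)\cdot(C-2N)\bigr)\,dy-v(2).\qedhere
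\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{three_thm}]
By the tables of \cite{MM}, each threefold in question is a blowup as in Lemma
\ref{three_lem}, with the data listed below. We write $Q\subset\pr^4$ for the
smooth quadric and $W_6\subset\pr^2\times\pr^2$ for the flag variety. The symbol
$h$ denotes a hyperplane class or its pullback, and $G$ is the exceptional divisor
of $T$ over $\pr^3$ or $Q$. On $\F_1$, the $(-1)$-curve is $e$ and the fiber is
$f$. In family 2-23 the quadric surface $F$ may be a cone.
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|c|c|c|c|c|c|c}
No. & $T$ & class of $F$ & $F$ & $N$ & $C$ & $-K_T-2F$ & $\eta(D)\leq$\\ \hline
2-23 & $Q$ & $h$ & quadric & $h$ & $2h$ & $h$ & $-2$\\
2-28 & $\pr^3$ & $h$ & $\pr^2$ & $h$ & $3h$ & $2h$ & $-47/4$\\
2-30 & $\pr^3$ & $h$ & $\pr^2$ & $h$ & $2h$ & $2h$ & $-8$\\
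2-31 & $\Bl_{\rm line}Q$ & $G$ & $\F_1$ & $-e$ & $0$ & $3h-3G$ & $-4$\\
3-14 & $\Bl_{\rm pt}\pr^3$ & $h$ & $\pr^2$ & $h$ & $3h$ & $2h-2G$ & $-15/4$\\
3-16 & $W_6$ & $(1,0)$ & $\F_1$ & $f$ & $e+2f$ & $(0,2)$ & $-5/4$\\
3-18 & $\Bl_{\rm line}\pr^3$ & $h$ & $\F_1$ & $e+f$ & $2e+2f$ & $2h-G$ & $-4$\\
3-21 & $\pr^1\times\pr^2$ & $(0,1)$ & $\pr^1\times\pr^1$ & $(0,1)$ & $(1,2)$
 & $(2,1)$ & $-17/2$\\
3-22 & $\pr^1\times\pr^2$ & $(1,0)$ & $\pr^2$ & $0$ & $2h$ & $(0,3)$ & $-9$\\
3-23 & $\Bl_{\rm pt}\pr^3$ & $h-G$ & $\F_1$ & $f$ & $e+2f$ & $2h$ & $-37/4$\\
3-24 & $\pr^1\times\pr^2$ & $(0,1)$ & $\pr^1\times\pr^1$ & $(0,1)$ & $(1,1)$
 & $(2,1)$ & $-6$\\
4-5 & $\pr^1\times\F_1$ & $(0,e+f)$ & $\pr^1\times\pr^1$ & $(0,1)$ & $(1,2)$
 & $(2,f)$ & $-5/2$\\
4-8 & $(\pr^1)^3$ & $(1,0,0)$ & $\pr^1\times\pr^1$ & $0$ & $(1,1)$
 & $(0,2,2)$ & $-13/2$
\end{tabular}
\end{center}
Only two rows do not come directly from the defining descriptions of the families.
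For 3-16 and 3-24, the tables of \cite{MM} record that $X$ is also the blowup of
$W_6$ and of $\pr^1\times\pr^2$, respectively, along a smooth rational curve. The
anticanonical degrees $34$ and $42$ force $(-K_T\cdot C)=6$ and $5$. So $C$ has
bidegree $(1,2)$ up to symmetry in the first case, and $(1,1)$ in the second. In
both cases $C$ lies over a line in $\pr^2$, and $F$ is the preimage of that line.

In every row $-K_T-2F$ is nef and the bound is negative. Theorem \ref{main_thm}
now shows that $(X,-K_X)$ is not K-semistable.
\end{proof}

\end{document}
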